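\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\f{\mathfrak{f}}
\newcommand\FF{\mathfrak{F}}
\newcommand\MM{\mathfrak{M}}
\newcommand\dd{\mathfrak{d}}
\newcommand\pp{\mathfrak{p}}
\newcommand\D{\mathcal{D}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathcal{H}}
\renewcommand\div{\mathop{\rm div}\nolimits}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pr}{pr}
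\renewcommand\H{{\rm H}}
\newcommand\unfake{{\rm explicit}}
\newcommand\ksep{{k^{\rm s}}}
\newcommand\kbar{{\bar k}}
\newcommand\Gbar{\overline{\Gamma}}
\renewcommand\P{\mathbb{P}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\G{\mathbb{G}}
\newcommand\Gm{\mathbb{G}_{\rm m}}
\newcommand\Ga{\mathbb{G}_{\rm a}}

\begin{document}

\title{Explicit Selmer groups for arbitrary cyclic covers of~$\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of a cyclic cover of~$\P^1$ over a global field~$k$, and let $\phi$ be the isogeny $1-\sigma$, where $\sigma$ generates the covering group. Stoll and van Luijk described the $\phi$-Selmer group explicitly when the degree is a prime~$p$ different from the characteristic, $k$ contains the $p$-th roots of unity, and the curve has a divisor class of degree~$1$ over every completion of~$k$. We give a description that needs none of these assumptions. It applies to wildly ramified covers, and so includes full $2$-descent on hyperelliptic Jacobians in characteristic~$2$. Without the local assumption, the group of Stoll and van Luijk may contain only part of the Selmer group; we give a sharp bound for the index of this part, which can be arbitrarily large. The description extends to Prym varieties of cyclic covers of any curve.
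\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field and $\phi\colon A \to J$ an isogeny of abelian varieties over~$k$, not necessarily separable. For every field $F \supset k$, the flat cohomology of
$$
0 \to A[\phi] \to A \xrightarrow{\phi} J \to 0
$$
provides an injection $\delta_\phi \colon J(F)/\phi A(F) \to \H^1(F, A[\phi])$. The Selmer group $\Sel^\phi(J,k)$ is formed by the classes in $\H^1(k,A[\phi])$ that come from $J(k_v)$ at every place~$v$. It is finite and contains $J(k)/\phi A(k)$, which makes such groups the usual source of upper bounds for Mordell--Weil ranks. To work with it, one wants to replace cohomology classes by elements of a concrete group, and $\delta_\phi$ by a formula.

We take for $J$ the Jacobian of a cyclic cover $\pi \colon C \to \P^1$ of degree $n \geq 2$. By this we mean that over a separable closure of~$k$ the map $\pi$ becomes Galois with cyclic group $G = \langle\sigma\rangle$. The isogeny is $\phi = 1-\sigma$, which for $n=2$ is multiplication by~$2$. If $\sigma$ is not defined over~$k$, then $1-\sigma$ still has a unique model $\phi\colon A \to J$ over~$k$, in which $A$ is a twist of~$J$.

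Extending work of Cassels~\cite{Cassels}, Poonen and Schaefer~\cite{PS} studied this Selmer group under the following assumptions.
\begin{enumerate}[(i)]
\item The degree $n$ is a prime number~$p$.
\item The characteristic of $k$ does not divide~$n$.
\item The field $k$ contains the $n$-th roots of unity, and $C$ is given by $y^n = f(x)$.
\item For every place $v$, there is a $k_v$-rational divisor class of degree~$1$ on~$C$.
\end{enumerate}
One may suppose that $p$ divides $\deg f$. With $f_0$ the radical of~$f$ and $L = k[T]/f_0(T)$, they map the Selmer group to $L^*/{L^*}^pk^*$ in such a way that $\delta_\phi$ turns into evaluation of $x-T$ on divisors. This map can have a kernel of order~$p$. Under the same assumptions, Stoll and van Luijk \cite[Theorem~1.1]{SvL} removed the kernel by evaluating $y$ as well. They obtain an injection
\begin{equation}\label{old}
\Sel^\phi(J,k) \hookrightarrow
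\frac{\{(\delta,s) \in L^* \times k^* \mid N(\delta) = s^p\}}
     {\{(t\theta^p,\, t^{(\deg f)/p} N(\theta)) \mid \theta \in L^*,\ t \in k^*\}},
\end{equation}
where $N \colon L^* \to k^*$ is the norm, weighted by the multiplicities of the roots of~$f$.

Our purpose is to dispense with all four assumptions. We first describe the groups that replace those in~\eqref{old}; details are in Sections \ref{notation} and~\ref{kernel}. Write $\G_\Lambda$ for the unit group of a finite $k$-algebra~$\Lambda$, viewed as an algebraic group over~$k$. In a suitable coordinate~$x$, every cyclic cover has an equation
$$
\wp(y) = f(x), \qquad f(x) = c\, N(x-T).
$$
Here $\wp\colon Y \to Z$ is an isogeny of commutative affine algebraic groups with kernel~$G$, we have $c \in Z(k)$, and $N \colon \G_L \to Z$ is a homomorphism for an algebra $L = k[T]/f_0(T)$. Kummer and Artin--Schreier equations are the cases $Y = \Gm$ and $Y = \Ga$. The divisor of zeros $\f$ of~$f_0$ has to be at least the conductor of~$\pi$, so $f_0$ has multiple roots when there is wild ramification. Let $\dd$ be the different of~$\pi$, and let $R$ be the coordinate ring of the effective divisor $\FF = \pi^*\f - \dd$ on~$C$. We use the two algebraic groups
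$$
\Gamma = \{(\delta,s) \in \G_L \times Y \mid N(\delta) = \wp(s)\}
\qquad\text{and}\qquad
B = \G_R/(1-\sigma)\G_R .
$$
The inclusion of the scalars in~$L$ and the norm map of~$\pi$ lift uniquely to homomorphisms $\iota \colon \Gm \to \Gamma$ and $\chi \colon B \to \Gamma$. For the natural choice of~$f_0$, one has $B(k) = L^*$ for Kummer covers of any degree and $B(k) = R^*$ for Artin--Schreier covers. Examples \ref{kummer} and~\ref{AS} give $N$, $\iota$ and~$\chi$ in closed form in these cases. We call a divisor on~$C$ \emph{good} if it avoids $\FF$ and~$\pi^*\infty$. The value of $(x-T,y)$ on a good divisor of degree~$0$ lies in~$\Gamma$.

Assumption (iv) is of a different nature, since without it a point of $J(k)$ need not contain a $k$-rational divisor at which to evaluate. Let $n_v$ be the least positive degree of a $k_v$-rational divisor class on~$C$. We call a finite cyclic extension $K/k$ \emph{admissible} if its local degree at~$v$ is divisible by~$n_v$ for all~$v$; thus (iv) says that $k$ itself is admissible. Given a generator $\tau$ of $\Gal(K/k)$, we put
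$$
\HH_K = \frac{\bigl\{(\gamma,u) \in \Gamma(K)/\iota(K^*) \times B(K)/K^* \bigm| \tau(\gamma)/\gamma = \chi(u),\ \Norm_{K/k}(u) = 1\bigr\}}
             {\bigl\{(\chi(\theta),\, \tau(\theta)/\theta) \bigm| \theta \in B(K)\bigr\}} .
$$
In particular, $\HH_k = \Gamma(k)/\chi(B(k))\iota(k^*)$.

\begin{thm}\label{mainthm}
Let $\pi \colon C \to \P^1$ be a cyclic cover of any degree $n \geq 2$ over any global field~$k$. There is an admissible extension of degree $\lcm_v n_v$, and this number divides~$n$. For every admissible extension~$K$ the following hold.
\begin{enumerate}[\upshape (1)]
\item Each point of $J(k)$ is the class of a good $K$-rational divisor~$D$. The rule
$$
[D] \longmapsto \bigl((x-T,y)(D),\ h|_\FF\bigr), \qquad\text{where $h \in K(C)^*$ and $\div(h) = \tau(D) - D$,}
$$
defines a homomorphism $J(k) \to \HH_K$, which factors as
$$
J(k) \to J(k)/\phi A(k) \xrightarrow{\delta_\phi} \Sel^\phi(J,k) \hookrightarrow \HH_K .
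$$
\item With $K \otimes_k k_v$ in place of~$K$, the same rule defines a homomorphism on all of $J(k_v)$. The image of $\Sel^\phi(J,k)$ in~$\HH_K$ consists exactly of the elements that map into the image of $J(k_v)$ for every~$v$.
\end{enumerate}
\end{thm}

Under assumptions (i)--(iv) we can take $K=k$, and we recover~\eqref{old}. In general $\HH_k$ is a subgroup of~$\HH_K$ through $\gamma \mapsto (\gamma,1)$. The next result measures how much of the Selmer group it misses, and shows that the larger group is needed.

\begin{thm}\label{indexthm}
In the situation of Theorem~\ref{mainthm}, the index of $\Sel^\phi(J,k) \cap \HH_k$ in $\Sel^\phi(J,k)$ divides $\bigl(\prod_v n_v\bigr)/\lcm_v n_v$. In particular, the Selmer group lies in~$\HH_k$ when the $n_v$ are pairwise coprime. For every $r \geq 2$ there is a double cover of~$\P^1$ over~$\Q$ for which the index and its bound both equal~$2^r$.
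\end{thm}

The proof also yields a model for the covering space attached to each element of the Selmer group (Remark~\ref{coverings}). It carries over to cyclic covers of an arbitrary curve, with the Prym variety in the role of~$J$ (Theorem~\ref{prym}).

Several authors have gone beyond \cite{PS} and~\cite{SvL}. Creutz~\cite{Creutz1} extended the map $(x-T,y)$ to divisors of all degrees, under assumptions (i)--(iii). Bruin, Poonen and Stoll~\cite{BPS} set up a general theory of explicit descent for isogenies of degree prime to the characteristic. It includes fake descents for curves $y^n = f(x)$, and an appendix gives a more elaborate general method that reaches the Selmer group itself. Creutz~\cite{Creutz2} interpreted such descents through generalized Jacobians with reduced modulus, and showed that in a number of cases one need not assume that rational divisor classes contain rational divisors. There are also general algorithms, due to P.~Bruin~\cite{Bruin} for torsors under finite group schemes, using the coordinate ring of the dual group scheme and its tensor powers, and to Etienne~\cite{Etienne} for Selmer groups of finite Galois modules over number fields, using a resolution computed from the module. What Theorem~\ref{mainthm} adds is one formula, for both the group and the descent map, that is read off from the branch locus and holds for every cyclic cover. For elliptic curves, explicit descents of degree divisible by the characteristic were given by Kramer~\cite{Kramer}, Voloch~\cite{Voloch} and Ulmer~\cite{Ulmer}. We know of no earlier version of~\eqref{old} for wildly ramified covers of arbitrary genus.

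The weighted norm, the use of a generalized Jacobian, and the obstruction in the Brauer group come from~\cite{PS}, and the group~$\Gamma$ generalizes that of \cite{FTL} and~\cite{SvL}. The equations $\wp(y) = f(x)$ belong to the geometric class field theory of Lang and Rosenlicht \cite[Chapter~VI]{SerreAG}. Our proof differs from those in \cite{PS,SvL} in that the modulus is $\FF$ instead of~$\pi^*\infty$, and the Weil pairing is replaced by a principal genus theorem for algebraic groups. The link between genus theory and $2$-descent was made explicit by Dallaporta~\cite{Dallaporta} for hyperelliptic curves of odd degree in characteristic~$0$. To handle wild ramification we use a device of Sen~\cite{Sen}.

After fixing notation in Section~\ref{notation}, we compute the invariants and coinvariants of the generalized Jacobian in Section~\ref{inv}. This leads in Section~\ref{kernel} to a description of the group scheme $A[\phi]$. Section~\ref{cohom} makes its cohomology and the map~$\delta_\phi$ explicit. Theorems \ref{mainthm} and~\ref{indexthm} are proved in Section~\ref{selmer}, and Section~\ref{base} treats other base curves.

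\section{Notation}\label{notation}

Until the end of Section~\ref{cohom}, $k$ can be any infinite field. We fix separable and algebraic closures $\ksep \subset \kbar$, and $F$ always denotes a field containing~$k$. An algebraic group is a commutative group scheme of finite type over a field. Kernels, images and quotients are taken in the abelian category of these, and cohomology is fppf cohomology. The connecting map of a short exact sequence sends a point of the quotient to the class of its fibre. For a finite commutative $k$-algebra~$\Lambda$, the group $\G_\Lambda$ is the Weil restriction of~$\Gm$ from $\Lambda$ to~$k$. It is smooth and connected, and $\H^1(F,\G_\Lambda)$ is trivial for all~$F$ by Hilbert's Theorem~90.

Let $\pi\colon C \to X$ be a cyclic cover of degree $n \geq 2$ of smooth, projective, geometrically integral curves over~$k$, with Jacobians $J$ and~$J_X$. We regard the covering group $G = \langle\sigma\rangle$ as an \'etale group over~$k$, and let it act on functions so that $\div(\sigma h) = \sigma \div(h)$. If $G$ acts on an algebraic group~$V$ over~$k$, then the kernel $V^G$ and the cokernel $V_G$ of $1-\sigma$ do not depend on the generator~$\sigma$, so they are defined over~$k$.

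For $P \in C(\kbar)$, let $e_P$ be the ramification index and $d_P$ the multiplicity of~$P$ in the different~$\dd$. Let $b_P$ be the largest~$i$ for which the $i$-th ramification group at~$P$, in the lower numbering, is nontrivial; put $b_P = -1$ if $e_P=1$. The conductor of~$\pi$ has multiplicity $(d_P+b_P+1)/e_P$ at~$\pi(P)$. Let $\f$ be a nonzero $k$-rational divisor on~$X$ that is at least the conductor, and put
$$
\FF = \pi^*\f - \dd = \sum_P j_P P .
$$
Then $j_P > b_P$ for all~$P$, so $\FF$ is effective. It is $k$-rational and $G$-stable, and it has the same support as~$\pi^*\f$. We write $L$ and~$R$ for the coordinate rings of $\f$ and~$\FF$, and $J_\f$ and~$J_\FF$ for the generalized Jacobians of $(X,\f)$ and $(C,\FF)$. These are smooth connected groups that classify line bundles of degree~$0$ trivialized along the modulus. We recall three facts from \cite[Chapters III and~V]{SerreAG} and \cite[Chapter~8]{BLR}, stating them for~$C$.

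\begin{enumerate}[(J1)]
\item The group $J_\FF(F)$ consists of the $F$-rational divisors of degree~$0$ prime to~$\FF$, modulo the divisors of functions $h \equiv 1 \bmod \FF$. With $U = \G_R/\Gm$, there is an exact sequence
$$
1 \to U \to J_\FF \to J \to 1,
$$
in which $h|_\FF$ maps to the class of~$\div(h)$.
\item We have $\Lie J_\FF = \H^1(C,\OO(-\FF))$. Over~$\kbar$, pullback along $P \mapsto [P-P_0]$ identifies the invariant differentials on~$J_\FF$ with $\H^0(C,\Omega^1(\FF))$.
\item Let $g$ be a morphism from the complement of a finite set $\Sigma \subset C$ to a smooth algebraic group. Evaluation of~$g$ on divisors of degree~$0$ defines a homomorphism of algebraic groups on~$J_\MM$ for all sufficiently large~$\MM$ with support~$\Sigma$.
\end{enumerate}
If $g$ and~$\MM$ are defined over~$k$, then so is the homomorphism in~(J3). Indeed, its composition with the map $(C \setminus \Sigma)^{2r} \to J_\MM$, $(P_i,P_i')_i \mapsto \sum_i [P_i - P_i']$, is defined over~$k$, and this map is dominant for large~$r$.

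For the rest of this section, let $X = \P^1$. Then $\sum_{i=0}^{n-1} \sigma^i = \pi^*\pi_*$ vanishes on~$J$, so $n$ kills the kernel of $1-\sigma$, and $1-\sigma$ is an isogeny. If $\sigma'$ is another generator of~$G$, then $1-\sigma$ and $1-\sigma'$ divide each other in~$\Z[G]$, so they differ by an automorphism of~$J$. Since there is at most one isomorphism between two isogenies onto~$J$, Galois descent gives a unique isogeny $\phi\colon A \to J$ over~$k$ that becomes isomorphic to $1-\sigma \colon J \to J$ over~$\ksep$.

An \emph{equation} for~$\pi$ consists of
\begin{itemize}
\item an isogeny $\wp \colon Y \to Z$ of smooth connected affine groups over~$k$ with kernel~$G$,
\item a divisor $\f \subset \A^1$ as above, so that $L = k[T]/f_0(T)$ for a polynomial~$f_0$, and
\item a point $c \in Z(k)$ and homomorphisms $N \colon \G_L \to Z$ and $\nu\colon \Gm \to Y$ with $N|_{\Gm} = \wp \circ \nu$,
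\end{itemize}
such that over $\A^1 \setminus \f$ the cover $\pi$ is the $G$-torsor $\wp(y) = c\,N(x-T)$.

\begin{lemma}\label{equation}
After a change of coordinate on~$\P^1$, every cyclic cover has an equation.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the algebra of Galois invariants of~$\ksep[G]$. Then $G$ is a subgroup of $Y = \G_\Lambda$; put $Z = Y/G$. As $\H^1(k(x),Y)$ is trivial, the generic fibre of~$\pi$ is the torsor $\wp(y) = f$ for some $f \in Z(k(x))$. This relation describes $\pi$ wherever the rational map~$f$ is defined, and since $k$ is infinite, we may assume that $f$ is defined at~$\infty$. By~(J3) there is a $k$-rational divisor $\f \subset \A^1$, at least the conductor, such that $f$ is defined outside~$\f$ and induces a homomorphism $N$ on $J_\f = \G_L/\Gm$. The divisor $(a) - (\infty) = \div(a-x)$ corresponds to $a-T$, so $f(x) = f(\infty) N(x-T)$. We take $c = f(\infty)$ and $\nu$ trivial.
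\end{proof}

Whenever $X = \P^1$, we assume that an equation has been fixed. It need not be the one constructed in this proof.

\section{Invariants and coinvariants}\label{inv}

In this section $X$ is arbitrary, and we work over~$\kbar$. For a point $P$ of $C$ or~$X$, we write $\kappa_P$ for the completion of the function field at~$P$ and $\pp_P$ for the maximal ideal of its valuation ring. The following lemma explains the choice of~$\FF$.

\begin{lemma}\label{local}
Let $P$ be in the support of~$\FF$, let $\rho$ generate its stabilizer in~$G$, and let $m$ be the multiplicity of $Q = \pi(P)$ in~$\f$.
\begin{enumerate}[\upshape (a)]
\item The norm from $\kappa_P$ to~$\kappa_Q$ maps the units onto the units, and $1+\pp_P^{j_P}$ onto $1+\pp_Q^m$.
\item For every $a \in \kappa_P$ there is $a_0 \in \kappa_Q$ with $\ord_P(a-a_0) \geq \ord_P(\rho a - a) - j_P + 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
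We drop the index~$P$ from $e$, $d$, $b$, $j$ and~$\ord$. There is nothing to prove if $e=1$. Let $I = \langle \rho \rangle$, with ramification groups~$I_i$ and Herbrand function~$\varphi_I$, so that $\varphi_I(i) + 1 = \frac1e \sum_{l=0}^i \#I_l$ for integers $i \geq 0$.

Since $d = \sum_{l=0}^b (\#I_l - 1)$ and $j > b$, we have $\varphi_I(j-1)+1 = (d+j)/e = m$. When the residue field is algebraically closed, the norm is surjective on units, and it maps $1+\pp_P^{i+1}$ onto $1+\pp_Q^{\varphi_I(i)+1}$ for each $i \geq 0$ with $\varphi_I(i) \in \Z$ \cite[V, \S6, Corollary~3]{SerreLF}. This proves~(a).

For (b) we follow Sen~\cite{Sen}. Let $t$ be a uniformizer at~$P$, and put $t_\mu = t \cdot \rho(t) \cdots \rho^{\mu-1}(t)$ for $0 \leq \mu < e$. These elements have orders $0,\dots,e-1$, so they form a basis of $\kappa_P$ over~$\kappa_Q$. For $\mu>0$, let $i_\mu = \ord(\rho^\mu(t)/t - 1)$. This is the largest~$i$ with $\rho^\mu \in I_i$, so $i_\mu \leq b$, and
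$$
\ord(\rho t_\mu - t_\mu) = \mu + i_\mu .
$$
We claim that these $e-1$ integers are distinct modulo~$e$. Take $\mu \neq \mu'$. The case $i_\mu = i_{\mu'}$ is clear, so suppose $i_\mu < i_{\mu'}$. Then the index $e' = (I : I_{i_\mu+1})$ divides $e$ and~$\mu'$, but not~$\mu$. By the Hasse--Arf theorem \cite[V, \S7]{SerreLF}, the difference of two consecutive jumps $i < i'$ of the ramification filtration is divisible by $(I:I_{i'})$. Hence $e'$ divides $i_{\mu'} - i_\mu$, so $\mu + i_\mu \not\equiv \mu' + i_{\mu'} \bmod e'$. This proves the claim.

Now write $a = \sum_\mu a_\mu t_\mu$ with $a_\mu \in \kappa_Q$. By the claim, the nonzero terms of $\rho a - a = \sum_{\mu > 0} a_\mu(\rho t_\mu - t_\mu)$ have distinct orders. Therefore
$$
\ord(\rho a - a) = \min_{\mu>0} \bigl(\ord(a_\mu t_\mu) + i_\mu\bigr) \leq \ord(a-a_0) + b \leq \ord(a-a_0) + j - 1 ,
$$
as required.
\end{proof}

By~(a), a function that is $1$ modulo~$\FF$ has norm $1$ modulo~$\f$. Pushing forward divisors and taking norms of functions therefore define $G$-invariant homomorphisms
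$$
\pi_* \colon J_\FF \to J_\f \qquad\text{and}\qquad \Nm \colon \G_R \to \G_L ,
$$
and the second is surjective. Both are defined over~$k$, and they are compatible with the sequences in~(J1). Since $\FF \leq \pi^*\f$, we also have a homomorphism $\pi^* \colon J_\f \to J_\FF$.

\begin{proposition}\label{invariants}
The group scheme $J_\FF^G$ is smooth, and its image in~$J$ is~$\pi^*J_X$.
\end{proposition}
\begin{proof}
Let $\Pi = \bigoplus_P \kappa_P/\pp_P^{j_P}$, the sum being over all points of~$C$. Its integral elements form the submodule~$R$. As $\FF \neq 0$, principal parts give an exact sequence of $G$-modules
$$
0 \to \kbar(C) \to \Pi \to \H^1(C,\OO(-\FF)) \to 0 .
$$
Since $\H^1(G,\kbar(C)) = 0$, every element of $\Lie(J_\FF^G) = \H^1(C,\OO(-\FF))^G$ lifts to an element $(a_P)_P$ of~$\Pi^G$. For each point $Q$ of~$X$, choose a point $P$ above it. There is $a_Q \in \kappa_Q$ such that $a_P - a_Q$ is integral: this is trivial if $P$ is unramified, and otherwise it follows from Lemma~\ref{local}(b), because $\ord_P(\rho a_P - a_P) \geq j_P$. We can take $a_Q = 0$ for almost all~$Q$. The element $(a_P - a_{\pi(P)})_P$ is $G$-invariant and integral at one point of each fibre, so it lies in~$R^G$. This shows that the homomorphism
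$$
\G_{R^G} \times J_\f \to J_\FF^G
$$
given by (J1) and~$\pi^*$ is surjective on Lie algebras. Its source is smooth, so it factors through the reduced subgroup of~$J_\FF^G$. That subgroup thus has the same Lie algebra as~$J_\FF^G$, which means that $J_\FF^G$ is smooth.

The image of $J_\FF^G$ in~$J$ contains $\pi^*J_X$, and by smoothness the other inclusion can be checked on points. Let $D$ be a divisor of degree~$0$ prime to~$\FF$ such that $\sigma D - D = \div(h)$ with $h \equiv 1 \bmod \FF$. The norm of~$h$ is constant and is $1$ modulo~$\f$, so it equals~$1$, and $h = \sigma(a)/a$ for some $a \in \kbar(C)^*$. Then $D - \div(a)$ is $G$-invariant, and $\rho(a)/a \equiv 1 \bmod \FF$ for all $\rho \in G$. At a ramified point~$P$, Lemma~\ref{local}(b) provides $a_0 \in \kappa_{\pi(P)}$ with $\ord_P(a-a_0) > \ord_P(a)$. So $\ord_P(a) = \ord_P(a_0)$ is divisible by~$e_P$. It follows that $D - \div(a)$ is the pullback of a divisor on~$X$.
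\end{proof}

\begin{proposition}\label{coinvariants}
The map $\pi_* \colon (J_\FF)_G \to J_\f$ is an \'etale isogeny. For any point $P_0$ outside~$\FF$, its kernel is generated by the class of $\sigma P_0 - P_0$, and this class is killed by~$n$.
\end{proposition}
\begin{proof}
The subgroup $(1-\sigma)J_\FF$ is smooth, so by~(J2) the invariant differentials on $(J_\FF)_G$ form a subspace of $\H^0(C,\Omega^1(\FF))^G$. A $G$-invariant rational differential on~$C$ has the form $\pi^*\omega$ for a unique~$\omega$, and
$$
\div(\pi^*\omega) + \FF = \pi^*(\div(\omega) + \f).
$$
Hence $\pi^*$ maps $\H^0(X,\Omega^1(\f))$ isomorphically onto $\H^0(C,\Omega^1(\FF))^G$. So the map in the statement is bijective on cotangent spaces. As both groups are smooth and connected, it is an \'etale isogeny.

Let $D$ represent an element of the kernel, so that $\pi_*D = \div(g)$ with $g \equiv 1 \bmod \f$. By Tsen's theorem, $g$ is the norm of some $h \in \kbar(C)^*$. For each $Q$ in~$\f$, it is also the norm of an element $u_Q \equiv 1 \bmod \FF$ of $\prod_{P \mapsto Q}\kappa_P^*$, by Lemma~\ref{local}(a). Hilbert's Theorem~90 gives $h/u_Q = \sigma(a_Q)/a_Q$ with $a_Q \in \prod_{P \mapsto Q}\kappa_P^*$. By weak approximation there is $a \in \kbar(C)^*$ with $a/a_Q \equiv 1 \bmod \FF$ for all these~$Q$. Replacing $h$ by $ha/\sigma(a)$, we achieve $h \equiv 1 \bmod \FF$.

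Now $D - \div(h)$ is prime to~$\FF$ and has pushforward zero, so it equals $(\sigma-1)D'$ for a divisor $D'$ prime to~$\FF$. The class of $(\sigma-1)D'$ in $(J_\FF)_G$ depends only on the degree of~$D'$. Hence the class of~$D$ is $\deg D'$ times that of $\sigma P_0 - P_0$. Finally, $\pi^*\pi(P_0)$ has degree~$n$ and is killed by $\sigma-1$, which gives the last assertion.
\end{proof}

\section{The kernel of $\phi$}\label{kernel}

We return to the field~$k$ and to $X = \P^1$. As in the introduction, we set
$$
\Gamma = \{(\delta,s) \in \G_L \times Y \mid N(\delta) = \wp(s)\}, \qquad
\iota(t) = (t,\nu(t)), \qquad B = (\G_R)_G .
$$
We also need the quotients by the scalars, $\Gbar = \Gamma/\iota(\Gm)$ and $S = U_G$. The projection $\Gbar \to \G_L/\Gm = J_\f$ is \'etale and surjective, with kernel~$G$.

\begin{lemma}\label{B}
\begin{enumerate}[\upshape (a)]
\item The group $B$ is an extension of~$\G_\Lambda$ by a split unipotent group, where $\Lambda = (R_{\rm red})^G$. In particular, $\H^1(F,B)$ is trivial for all~$F$.
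\item The sequence $1 \to \Gm \to B \to S \to 1$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\G_R \to \G_{R_{\rm red}}$ is split unipotent, being filtered by the powers of the nilradical. Its image in~$B$ is then split unipotent as well \cite[Theorem~15.4]{Borel}, and the quotient of~$B$ by this image is $(\G_{R_{\rm red}})_G$. Now $R_{\rm red} \otimes \ksep$ is a product of purely inseparable field extensions of~$\ksep$. The group $G$ permutes the factors, and the stabilizer of a factor acts trivially on it. So the coinvariants have one factor for each orbit, and the norm from $R_{\rm red}$ to~$\Lambda$ identifies them with~$\G_\Lambda$. This proves~(a).

For (b) we must show that the kernel of $\Gm \to B$ is trivial. Let $t$ be a point of it with values in a $\kbar$-algebra. After a faithfully flat extension we have $\sigma(u) = tu$ for a point $u$ of~$\G_R$. For $P$ in~$\FF$, the element $\sigma^{n/e_P}$ fixes~$P$, so evaluation at~$P$ gives $t^{n/e_P} = 1$. Since $\P^1_\kbar$ is simply connected, the inertia groups generate~$G$. Hence the numbers $n/e_P$ have no common factor, and $t=1$.
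\end{proof}

It follows that
\begin{equation}\label{points}
S(F) = B(F)/F^*, \qquad \Gbar(F) = \Gamma(F)/\iota(F^*), \qquad \H^1(F,S) \hookrightarrow \Br(F).
\end{equation}

\begin{proposition}\label{lambda}
Evaluation of $(x-T,y)$ on good divisors of degree~$0$ induces an isomorphism
$$
\lambda \colon (J_\FF)_G \to \Gbar
$$
over~$k$. There is a unique homomorphism $\chi\colon B \to \Gamma$ with first component~$\Nm$. It induces a map $\chi \colon S \to \Gbar$, which is the composition of $S \to (J_\FF)_G$ with~$\lambda$.
\end{proposition}
\begin{proof}
The pair $(x-T,y)$ is a morphism from the complement of $\FF$ and $\pi^*\infty$ to $\G_L \times Y$. On divisors of degree~$0$ the constant~$c$ cancels from the equation, so the values lie in~$\Gamma$. By~(J3) we obtain a homomorphism $J_\MM \to \Gbar$ for some $k$-rational modulus $\MM \geq \FF + \pi^*\infty$. If $D = \sum m_P P$ is good of degree~$0$, then $\pi_*D$ is the divisor of $\prod (x(P)-x)^{m_P}$, and this function restricts on~$\f$ to $(x-T)(D)$. So the composition $J_\MM \to \Gbar \to J_\f$ is~$\pi_*$, and it factors through~$J_\FF$. The kernel of $J_\MM \to J_\FF$ therefore maps into the \'etale subgroup $G$ of~$\Gbar$. Being connected, it maps to~$1$. We obtain a homomorphism $J_\FF \to \Gbar$.

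For a good point~$P$ we have $(x-T,y)(\sigma P - P) = (1,\sigma)$. This does not depend on~$P$, so the homomorphism factors through a map $\lambda$ on $(J_\FF)_G$. Both $(J_\FF)_G$ and~$\Gbar$ map onto~$J_\f$ with \'etale kernel. By Proposition~\ref{coinvariants} and the formula just given, $\lambda$ is bijective on these kernels. Hence it is an isomorphism.

Finally, $\Gamma$ is the fibre product of $\G_L$ and~$\Gbar$ over~$J_\f$, so $\Nm$ and~$\lambda$ together define~$\chi$. Two lifts of~$\Nm$ differ by a homomorphism from the connected group~$B$ to~$G$, so they agree.
\end{proof}

Put $E = J_\FF/(1-\sigma)U$, written multiplicatively. By~(J1) there is an exact sequence
$$
1 \to S \to E \xrightarrow{\pr} J \to 1,
$$
and we write $\lambda$ also for the surjection $E \to \Gbar$ given by Proposition~\ref{lambda}. Its restriction to~$S$ is~$\chi$.

\begin{thm}\label{cross}
There is an exact sequence
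$$
1 \to A \to E \xrightarrow{\lambda} \Gbar \to 1
$$
such that $\pr|_A = \phi$. Consequently $\chi \colon S \to \Gbar$ is an isogeny with kernel~$A[\phi]$.
\end{thm}
\begin{proof}
By Proposition~\ref{lambda}, the kernel of~$\lambda$ on~$E$ is $(1-\sigma)J_\FF/(1-\sigma)U$. Over~$\ksep$, the map $1-\sigma$ is a surjection from~$J_\FF$ onto this group, with kernel $U + J_\FF^G$. As $J_X = 0$, Proposition~\ref{invariants} shows that $U + J_\FF^G = U$. We obtain an isomorphism $J \to \ker\lambda$ over~$\ksep$ whose composition with~$\pr$ is $1-\sigma$. This property characterizes $\phi\colon A \to J$, so we may identify $\ker \lambda$ with~$A$ over~$k$. Since $\phi$ is surjective, $E$ is generated by $A$ and~$S$. Hence $\chi$ is surjective, and its kernel is $A \cap S = A[\phi]$.
\end{proof}

We write $\epsilon \colon A[\phi] \to S$ for the map $a \mapsto a^{-1}$; the inverse saves a sign later. The next two examples spell out the groups in the main cases.

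\begin{example}\label{kummer}
Let $n$ be invertible in~$k$, and let $C$ be given by
$$
y^n = f(x) = c \prod_{\omega \in \Omega} (x-\omega)^{a_\omega},
$$
with $\Omega \subset \ksep$, $0 < a_\omega < n$ and $n \mid \deg f$. We assume nothing about roots of unity. Take $Y = Z = \Gm$ and $\wp(s) = s^n$, and let $f_0$ be the radical of~$f$. Points of~$\G_L$ are tuples indexed by~$\Omega$. The ramification index above~$\omega$ is $e_\omega = n/\gcd(n,a_\omega)$, the divisor $\FF$ is reduced, and taking the product of the values in each fibre identifies $B$ with~$\G_L$. Under this identification the scalar~$t$ becomes $(t^{n/e_\omega})_\omega$, and
$$
N(\delta) = \prod_\omega \delta_\omega^{a_\omega}, \qquad
\iota(t) = \bigl(t,\, t^{(\deg f)/n}\bigr), \qquad
\chi(\theta) = \Bigl( (\theta_\omega^{e_\omega})_\omega,\ \prod_\omega \theta_\omega^{a_\omega e_\omega/n} \Bigr).
$$
The last formula holds because it defines a homomorphism to~$\Gamma$ that lifts~$\Nm$. If $n=p$ is prime, then $\chi(\theta) = (\theta^p,N(\theta))$, and $\HH_k$ is the group in~\eqref{old}.
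\end{example}

\begin{example}\label{AS}
Let $k$ have characteristic~$p$, and let $C$ be given by $y^p - y = f(x)$, with $f \in k(x)$ regular at~$\infty$. Take $Y = Z = \Ga$ and $\wp(s) = s^p-s$. Let the closed point~$Q$, with uniformizer~$t$, be a pole of~$f$ of order~$d$. After subtracting an element of $\wp(k(x))$ from~$f$, we may assume that whenever $p \mid d$, the value of $t^df$ at~$Q$ is not a $p$-th power in~$k(Q)$. Give $Q$ the multiplicity $d+1$ in~$\f$ if $p \nmid d$, and the multiplicity~$d$ if $p \mid d$.

Let $P$ be the closed point above~$Q$, and $C^\sigma$ the divisor of fixed points of~$\sigma$. If $p \nmid d$, then $\pi^*Q = pP$, and $P$ has multiplicity $d+1$ in~$C^\sigma$. If $p \mid d$, then $\pi^*Q = P$ and $t^{d/p}y$ generates the local ring at~$P$, so this multiplicity is~$d/p$. In both cases $\pi^*\f = pC^\sigma$, while $\dd = (p-1)C^\sigma$. Hence $\f$ is the conductor and $\FF = C^\sigma$. In particular, $G$ acts trivially on~$R$, and $B = \G_R$. We have $c = f(\infty)$, $\iota(t) = (t,0)$, and
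$$
N(\delta) = -\sum_{Q \in \f} \Res_Q\Bigl(f\, \frac{d\delta}{\delta}\Bigr), \qquad
\chi(\theta) = \Bigl(\Nm(\theta),\ -\sum_{P \in \FF} \Res_P\Bigl(y\, \frac{d\theta}{\theta}\Bigr)\Bigr),
$$
where the sums run over geometric points, and $\delta$ and~$\theta$ are lifted to functions. Indeed, $f\,d\delta/\delta$ is regular along~$\f$ when $\delta \equiv 1 \bmod \f$, so $N$ is well defined, and partial fractions give $N(x-T) = f(x) - f(\infty)$. The formula for~$\chi$ is the residue theorem, by which its second component equals $y(\div(\theta))$.

For $p=2$ this covers multiplication by~$2$ on the Jacobian of any double cover of~$\P^1$. One can also start directly from a smooth model $w^2 + h_1(x)w = h_2(x)$ unramified above~$\infty$. The same formulas then hold with $y = w/h_1$, $f = h_2/h_1^2$, and
$$
L = k[T]/h_1(T)^2, \qquad R = k[x,w]/(h_1,\, w^2 - h_2), \qquad \Nm(a+bw) = a^2 + abh_1 + b^2h_2 .
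$$
\end{example}

For other wildly ramified covers we do not claim that $B$ is the unit group of an algebra; its structure is given by Lemma~\ref{B}(a).

\section{Making the descent map explicit}\label{cohom}

Let $K/k$ be any finite cyclic extension, and $\tau$ a generator of its Galois group. We put $K_F = K \otimes_k F$, which is a product of fields. For an algebraic group~$V$ over~$k$, let $V'$ be the Weil restriction of $V \times_k K$, so that $V'(F) = V(K_F)$. Over~$K$ this is a product of copies of~$V$ that are permuted cyclically by~$\tau$. Hence the sequence
\begin{equation}\label{cyclic}
1 \to V \to V' \xrightarrow{\tau-1} V' \xrightarrow{\Norm} V
\end{equation}
is exact. Define an algebraic group $\Delta$ and a homomorphism $\partial \colon S' \to \Delta$ by
$$
\Delta = \{(\gamma,u) \in \Gbar{}' \times S' \mid \tau(\gamma)/\gamma = \chi(u),\ \Norm(u) = 1\},
\qquad \partial(\theta) = (\chi(\theta),\, \tau(\theta)/\theta),
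$$
and set $\HH_K(F) = \Delta(F)/\partial(S'(F))$. By~\eqref{points}, this is the group obtained by writing $K_F$ for~$K$ in the definition of~$\HH_K$. Using~\eqref{points} once more, we define
$$
\Upsilon \colon \H^1(F,A[\phi]) \xrightarrow{\epsilon_*} \H^1(F,S) \hookrightarrow \Br(F).
$$

\begin{proposition}\label{explicit}
The sequence $1 \to A[\phi] \xrightarrow{\epsilon} S' \xrightarrow{\partial} \Delta \to 1$ is exact. Its connecting map induces an isomorphism
$$
\delta_\partial \colon \HH_K(F) \to \{\xi \in \H^1(F,A[\phi]) \mid \text{$K_F$ splits $\Upsilon(\xi)$}\},
$$
which is compatible with extensions of~$F$ and with the map $\HH_k(F) \to \HH_K(F)$, $\gamma \mapsto (\gamma,1)$.
\end{proposition}
\begin{proof}
By~\eqref{cyclic}, the kernel of~$\partial$ is the kernel of~$\chi$ on~$S$, which is $A[\phi]$ by Theorem~\ref{cross}. Let $(\gamma,u)$ be a point of~$\Delta$. Locally for the fppf topology, $u$ has the form $\tau(\theta)/\theta$, and after dividing by $\partial(\theta)$ we may assume $u=1$. Then $\gamma$ is a point of~$\Gbar$, so it lies locally in~$\chi(S)$. Thus $\partial$ is surjective.

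The long exact sequence identifies $\HH_K(F)$ with the kernel of $\H^1(F,A[\phi]) \to \H^1(F,S')$. By Shapiro's lemma the target is $\H^1(K_F,S)$, which injects into $\Br(K_F)$. The compatibilities follow from the functoriality of connecting maps.
\end{proof}

\begin{thm}\label{descent}
Suppose that $\D \in J(F)$ is represented by a $K_F$-rational divisor. Then it is represented by a good such divisor~$D$, and there is a function $h$ over~$K_F$ with $\div(h) = \tau(D)-D$. For any choice of $D$ and~$h$, the pair
$$
(\gamma,u) = \bigl((x-T,y)(D),\ h|_\FF\bigr)
$$
lies in~$\Delta(F)$ and satisfies $\delta_\partial(\gamma,u) = \delta_\phi(\D)$.
\end{thm}
\begin{proof}
We can move $D$ away from any finite set by weak approximation. The divisor $\tau(D)-D$ is $K_F$-rational and geometrically principal, so $h$ exists by Hilbert's Theorem~90. Let $\eta \in E'(F)$ be the class of~$D$. Proposition~\ref{lambda} and~(J1) give
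$$
\gamma = \lambda(\eta) \qquad\text{and}\qquad u = \tau(\eta)/\eta,
$$
which shows that $(\gamma,u) \in \Delta(F)$. Let $\theta$ be a point of the fibre $\partial^{-1}(\gamma,u)$ with values in any $F$-algebra. Then $\eta/\theta$ is fixed by~$\tau$ and killed by~$\lambda$. By \eqref{cyclic} and Theorem~\ref{cross} it is a point of~$A$, and $\phi(\eta/\theta) = \pr(\eta) = \D$. We have constructed a morphism
$$
\partial^{-1}(\gamma,u) \to \phi^{-1}(\D), \qquad \theta \mapsto \eta/\theta
$$
over~$F$. Multiplying $\theta$ by~$\epsilon(a)$ multiplies its image by~$a$. So this is an isomorphism of torsors under~$A[\phi]$, and the two classes agree.
\end{proof}

Since $\delta_\partial$ is injective, the class of $(\gamma,u)$ in $\HH_K(F)$ depends only on~$\D$, and it does so homomorphically. We denote it by $(x-T,y)_K(\D)$.

\begin{rem}\label{coverings}
For $(\gamma,u) \in \Delta(k)$, the variety
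$$
\{\eta \in E' \mid \lambda(\eta) = \gamma,\ \tau(\eta)/\eta = u\}
$$
is a torsor under~$A$ by Theorem~\ref{cross} and Proposition~\ref{explicit}, and $\pr$ maps it to~$J$. By the proof above, a point of $J(F)$ lifts to it over~$F$ exactly when its image under~$\delta_\phi$ is $\delta_\partial(\gamma,u)$. So it is the $\phi$-covering of~$J$ that belongs to $(\gamma,u)$. For $K=k$ it is simply the fibre of $(x-T,y) \colon E \to \Gbar$ above~$\gamma$.
\end{rem}

\section{The explicit Selmer group}\label{selmer}

From now on $k$ is a global field. Let $\Pic^0 C_F \subset J(F)$ be the group of classes that contain an $F$-rational divisor. We use the classical exact sequence
\begin{equation}\label{theta}
0 \to \Pic^0 C_F \to J(F) \xrightarrow{\Theta} \Br(F),
\end{equation}
which is functorial in~$F$, and the fact that $J(k_v)/\Pic^0 C_{k_v}$ is killed by~$n_v$ \cite[Proposition~3.2]{PS}.

\begin{lemma}\label{admissible}
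There is an admissible extension of degree $\lcm_v n_v$. If $K$ is admissible and $F$ is $k$ or one of its completions, then every point of $J(F)$ is represented by a $K_F$-rational divisor.
\end{lemma}
\begin{proof}
We have $n_v=1$ for almost all~$v$, because $C(k_v)$ is nonempty for almost all~$v$. For archimedean~$v$, the number $n_v$ divides $[\mathbb{C}:k_v]$. The first assertion is therefore a case of the following consequence of the Grunwald--Wang theorem \cite[Chapter~X]{AT}: if possible local degrees are prescribed at finitely many places of a global field, then they are realized by a cyclic extension whose degree is their least common multiple.

A class in $\Br(k_v)$ that is killed by~$n_v$ is split by every extension of degree divisible by~$n_v$. So $K \otimes_k k_v$ splits $\Theta(J(k_v))$. By the local-global principle for $\Br(K)$, the field $K$ then splits $\Theta(J(k))$. Now apply~\eqref{theta} over the factors of~$K_F$.
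\end{proof}

Any cyclic extension over which $C$ has a point is admissible. So if $\sigma$ is defined over~$k$, one can simply take the residue field of a point above~$\infty$; for $y^2 = f(x)$ this is $k(\sqrt{c})$.

Fix an admissible extension~$K$. By Lemma~\ref{admissible} and Theorem~\ref{descent}, the map $(x-T,y)_K$ is defined on $J(k)$ and on each $J(k_v)$. Following~\cite{SvL}, we define the \emph{explicit Selmer group} as
$$
\Sel^\phi_\unfake(J,k) = \bigl\{ z \in \HH_K \bigm| \text{for all $v$, the image of $z$ in $\HH_K(k_v)$ lies in $(x-T,y)_K(J(k_v))$} \bigr\}.
$$

\begin{thm}\label{isom}
The injection $\delta_\partial$ maps $\Sel^\phi_\unfake(J,k)$ onto $\Sel^\phi(J,k)$.
\end{thm}
\begin{proof}
Over each~$k_v$, the map $\delta_\partial$ is injective and takes $(x-T,y)_K(J(k_v))$ onto $\delta_\phi(J(k_v))$. So the explicit Selmer group is the inverse image of the Selmer group under~$\delta_\partial$. It remains to see that every $\xi \in \Sel^\phi(J,k)$ is in the image of~$\delta_\partial$. This holds over each completion, so by Proposition~\ref{explicit} the class $\Upsilon(\xi)$ is split by every completion of~$K$. It is then split by~$K$, and Proposition~\ref{explicit} with $F=k$ finishes the proof.
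\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Each $n_v$ divides $\deg \pi^*\infty = n$, so the statement on admissible extensions follows from Lemma~\ref{admissible}. By the same lemma and Theorem~\ref{descent}, the rule in~(1) defines homomorphisms $(x-T,y)_K$ on $J(k)$ and on all $J(k_v)$, with $\delta_\partial \circ (x-T,y)_K = \delta_\phi$. The inverse of the bijection in Theorem~\ref{isom} is an injection $\Sel^\phi(J,k) \to \HH_K$ that satisfies (1) and~(2).
\end{proof}

\begin{rem}
Almost all local conditions are integrality conditions, also when $\phi$ is inseparable. The three maps $E \to J$, $E \to \Gbar$ and $\Gamma \to \Gbar$ have smooth connected kernels. After spreading out, they are therefore surjective on $\OO_v$-points for almost all~$v$, by Lang's theorem and Hensel's lemma. For such~$v$ we have $J(k_v) = J(\OO_v)$, so the image of $J(k_v)$ is the image of $\Gamma(\OO_v)$ in $\HH_k(k_v) \subset \HH_K(k_v)$.
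\end{rem}

For the proof of Theorem~\ref{indexthm} we need to know which points land in~$\HH_k$. Under assumptions (i)--(iii), this is in \cite[Section~10]{PS} and \cite[Remark~4.3]{SvL}.

\begin{lemma}\label{pic}
The kernel of $\Upsilon \circ \delta_\phi \colon J(F) \to \Br(F)$ is $\Pic^0 C_F$.
\end{lemma}
\begin{proof}
Let $\D \in J(F)$. The pushout of $\phi^{-1}(\D)$ along $A[\phi] \subset S$ is the $S$-torsor $\pr^{-1}(\D)$. This is also the pushout along $U \to S$ of the fibre of $J_\FF \to J$ above~$\D$. The map $\H^1(F,U) \to \H^1(F,S)$ is injective, since by Lemma~\ref{B}(b) its composition with $\H^1(F,S) \to \Br(F)$ is the injective connecting map of $1 \to \Gm \to \G_R \to U \to 1$. So $\Upsilon(\delta_\phi(\D))$ vanishes if and only if $\D$ lifts to $J_\FF(F)$. By~(J1) this means that $\D \in \Pic^0 C_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indexthm}]
By Proposition~\ref{explicit}, the index is the order of $\Upsilon(\Sel^\phi(J,k))$. By Lemma~\ref{pic}, the local invariant at~$v$ of an element of this group is killed by~$n_v$. So the group embeds in the kernel of the sum map $\bigoplus_v \frac{1}{n_v}\Z/\Z \to \Q/\Z$, which has order $\bigl(\prod_v n_v\bigr)/\lcm_v n_v$.

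Now let $r \geq 2$, take distinct primes $q_1,\dots,q_r \equiv 3 \bmod 4$, and consider the curve
$$
C \colon y^2 = -g(x), \qquad g(x) = \prod \bigl(x \pm \sqrt{q_1} \pm \dots \pm \sqrt{q_r}\,\bigr) \in \Z[x],
$$
where the product runs over all $2^r$ choices of signs. Over $\Q(\sqrt{q_i})$ we have $g = g_i \bar g_i$, with the bar denoting conjugation. Since $\deg g_i = 2^{r-1}$ is even, $\div(g_i) = 2D_i$ for a divisor $D_i$ on~$C$, and $\div(y) = D_i + \bar D_i$. So $\bar D_i - D_i$ is the divisor of $y/g_i$, a function of norm~$-1$. Hence the class of~$D_i$ lies in $J(\Q)$, and its image under~$\Theta$ is the quaternion algebra $(q_i,-1)$, which ramifies exactly at $2$ and~$q_i$. These $r$ algebras are independent, so by Lemma~\ref{pic} the index is at least~$2^r$.

It now suffices to show that $n_v=1$ for $v \notin \{2,q_1,\dots,q_r\}$, since the bound is then at most~$2^r$. This holds at the real place, as $g$ has real roots. Let $\ell$ be an odd prime different from the~$q_i$, and let $s_i \in \F_{\ell^2}^*$ be a square root of~$q_i$. The $s_i$ lie on the two eigenlines of Frobenius in the plane~$\F_{\ell^2}$. Choose a character $\psi \colon \F_{\ell^2} \to \overline{\F}_2^{\,*}$ whose kernel is a third line. The sum of~$\psi$ over the roots of $g \bmod \ell$, counted with multiplicity, is
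$$
\prod_{i=1}^r \bigl(\psi(s_i) + \psi(s_i)^{-1}\bigr) \neq 0 .
$$
So some root has odd multiplicity, and the curve $y^2 = -g(x)$ over~$\F_\ell$ is geometrically integral. It has a smooth point over each extension of~$\F_\ell$ of large odd degree. By Hensel's lemma, $C$ has a point over an extension of~$\Q_\ell$ of odd degree, so $n_\ell=1$.
\end{proof}

\section{Other base curves}\label{base}

Finally, let $\pi\colon C \to X$ be a cyclic cover of an arbitrary curve over the global field~$k$, and let $J_\pi = (1-\sigma)J$ be its Prym variety. If $X$ is a conic, then $J_\pi = J$. Over~$\ksep$, the map $1-\sigma$ induces an isogeny $J/\pi^*J_X \to J_\pi$. As in Section~\ref{notation}, it has a unique model $\phi\colon A \to J_\pi$ over~$k$.

The proof of Lemma~\ref{equation} shows that $\pi$ is given by $\wp(y) = f$ with $f \in Z(k(X))$, and that $\f$ can be chosen such that $f$ is defined outside~$\f$ and induces a homomorphism $J_\f \to Z$. Let $N$ be the composition $\G_L \to J_\f \to Z$. We now let $\Gamma$ be the identity component of $\{(\delta,s) \in \G_L \times Y \mid N(\delta) = \wp(s)\}$, with $\iota(t) = (t,1)$. The groups $\Gbar = \Gamma/\iota(\Gm)$, $B = (\G_R)_G$ and $S = U_G$ are defined as before, and so are admissible extensions. If $D$ is a divisor prime to~$\FF$ whose class lies in~$J_\pi$, then $\pi_*D = \div(g)$ for a function $g$ on~$X$. The substitute for $(x-T,y)(D)$ is
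\begin{equation}\label{general}
\bigl(g|_\f,\ y(D)\bigr).
\end{equation}

\begin{thm}\label{prym}
The map $\Nm$ lifts uniquely to a homomorphism $\chi\colon B \to \Gamma$, and \eqref{general} defines a point of~$\Gbar$. There is an admissible extension of degree $\lcm_v n_v$. For every admissible~$K$, statements \textup{(1)} and~\textup{(2)} of Theorem~\ref{mainthm} hold for $\phi\colon A \to J_\pi$, with \eqref{general} in place of $(x-T,y)(D)$ and with $\HH_K = \Delta(k)/\partial(S'(k))$ as in Section~\ref{cohom}.
\end{thm}
\begin{proof}
The fibre product $J_\f \times_Z Y$ is an extension of~$J_\f$ by~$G$. The proof of Proposition~\ref{lambda}, applied to $D \mapsto (\pi_*D,\, y(D))$, gives an isomorphism $\lambda \colon (J_\FF)_G \to J_\f \times_Z Y$. As in the proof of Theorem~\ref{cross}, the map $1-\sigma$ identifies the kernel of~$\lambda$ on $J_\FF/(1-\sigma)U$ over~$\ksep$ with $J_\FF/(U + J_\FF^G)$. By Proposition~\ref{invariants} this is $J/\pi^*J_X$, so the kernel is~$A$, and it maps to~$J_\pi$ by~$\phi$.

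Let $E$ now be the inverse image of~$J_\pi$ in $J_\FF/(1-\sigma)U$. It is generated by $A$ and~$S$, and $\lambda$ is given on it by~\eqref{general}. The group $\lambda(E) = \lambda(S)$ is connected, and it maps onto $\G_L/\Gm \subset J_\f$ because $\Nm$ is surjective. So it is the identity component of the inverse image of $\G_L/\Gm$, which is~$\Gbar$. We obtain $\chi$ as in Proposition~\ref{lambda}, and Theorem~\ref{cross} holds for this~$E$.

Lemma~\ref{B}(a) did not use that $X = \P^1$. The image of~$\Gm$ in~$B$ is nontrivial, as $\Nm(t) = t^n$, so it is again isomorphic to~$\Gm$. Hence $\H^1(F,S)$ still injects into $\Br(F)$, functorially in~$F$. This injection and Theorem~\ref{cross} are all that the proofs of Proposition~\ref{explicit} and Theorem~\ref{descent} require. Lemma~\ref{admissible} holds for any curve~$C$ and applies to the points of $J_\pi \subset J$. The proof of Theorem~\ref{isom} therefore goes through unchanged.
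\end{proof}

\end{document}
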